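\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Finite Free Entropy of Non-Commutative Polynomials}
\author{Claude}
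\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Charlesworth and Shlyakhtenko that a non-constant self-adjoint polynomial in a tuple of finite microstates free entropy has finite free entropy, and we obtain a linear inequality between the two entropies.
We then disprove their conjecture for tuples of polynomials, by an example that applies to both microstates and non-microstates free entropy.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu defined the microstates free entropy $\chi$ of a tuple of self-adjoint operators in \cite{V2}, and its non-microstates counterpart $\chi^*$ in \cite{V5}.
For a single operator, both are finite exactly when the spectral measure has finite logarithmic energy.
A non-commuting tuple has no joint spectral measure, so its regularity is usually tested by evaluating polynomials.
Shlyakhtenko and Skoufranis \cite{SS} showed that non-constant self-adjoint polynomials in free atomless variables have no atoms.
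This was extended to tuples of full free entropy dimension in \cite{CS,MSW}.

Charlesworth and Shlyakhtenko made two conjectures on entropy in \cite{CS}.
The first says that $\chi(x_1,\ldots,x_n)>-\infty$ implies $\chi(P(x_1,\ldots,x_n))>-\infty$ for every non-constant self-adjoint polynomial $P$.
They proved this when $P$ is a small perturbation of a linear polynomial, and when the $x_j$ are free with algebraic Cauchy transforms.
Banna and Mai \cite{BM} later reached the same conclusion for all $P$ under the hypothesis of finite free Fisher information.
The second conjecture says that finiteness of $\chi^*$ passes to every non-degenerate tuple of polynomials.

The goal of this paper is to prove the first conjecture and to disprove the second.
For the first, we show that
\[
\chi(P(x_1,\ldots,x_n))\geq C\chi(x_1,\ldots,x_n)-C',
\]
where $C$ and $C'$ depend only on $n$, $P$, and a bound for the norms of the $x_j$.
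For the second, we find free $x_1,x_2$ of finite entropy such that $(x_1,x_1x_2x_1)$ is non-degenerate and has entropy $-\infty$ in both senses.
We do not settle the case of a single polynomial under the weaker hypothesis $\chi^*>-\infty$ (see Remark \ref{rem:open}).

Our approach has a parallel in the treatment of left and right actions on a bimodule by Charlesworth, Nelson, and Skoufranis \cite{CNS}, which builds on \cite{VB}.
In \cite[Section 10.2]{CNS} they show that, for commuting left and right faces with matching actions on a vector, freeness of the left faces already gives bi-freeness.
The derivative of a polynomial at a tuple of matrices is built from commuting left and right multiplications.
We prove a loosely analogous estimate, which reduces the non-degeneracy of the derivative to a statement about the left action alone.
The counterexample uses the commutation of left and right faces on an amalgamated free product.
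No cumulants are needed.

Several other ideas have precedents.
Bounding microstate spaces by linearizing at successive scales appears in \cite{Jung,HJK}, and induction on the degree appears in \cite{CS,MSW,BM}.
Following the images of a few vectors under random matrices is a familiar method for word maps \cite{AGL}, and its connection with ranks of one-sided ideals appears in \cite{EPS}.

The remaining sections are organized as follows.
Section \ref{sec:background} fixes notation and states the two conjectures.
Section \ref{sec:algebra} contains the facts we need about the free algebra, the main one being Lemma \ref{lem:cyclic}.

Section \ref{sec:scales} assigns a cost to each scale and shows that the entropy bounds the total cost (see Lemma \ref{lem:chain}).
Section \ref{sec:transfer} passes from left independence to two-sided independence (see Proposition \ref{prop:density}) and deduces that clusters of eigenvalues are costly.

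Section \ref{sec:point} controls the mass near a single point.
Section \ref{sec:main} treats many clusters at once and proves the main result, Theorem \ref{thm:main}.

Finally, Section \ref{sec:tuples} gives the counterexample for tuples (see Theorem \ref{thm:counter}) and a determinant condition under which a tuple of polynomials does have finite entropy.

\section{Background on Free Entropy}
\label{sec:background}

Throughout, $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state, and $x=(x_1,\ldots,x_n)$ is a tuple of self-adjoint elements of $M$.

\subsection{Polynomials and Matrices}

Let $\cP=\C\langle t_1,\ldots,t_n\rangle$, with $t_j^*=t_j$.
For $b\in\cP$, let $b(0)$ be the constant term and $|b|$ the Euclidean norm of the coefficients.
Let $\W_d$ be the space of polynomials of degree less than $d$.
The free difference quotients are given on words by $\partial_jw=\sum_{w=at_jb}a\otimes b$.

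Let $H_N$ be the space of Hermitian $N\times N$ matrices, with the volume given by the inner product $\Tr(XY)$.
For $X\in H_N^n$ we put $\|X\|=\max_j\|X_j\|$, and distances between tuples refer to this norm.
The derivative of $Q=\sum_wQ_ww\in\cP$ at $Y\in H_N^n$ is
\[
dQ_Y(G)=\sum_j\sum_{w=at_jb}Q_w\,a(Y)G_jb(Y).
\]
We write $e_U$ for the orthogonal projection onto a subspace $U$.

For a square matrix $T$, let $\nu(T,r)$ be the number of singular values of $T$ that are at most $r$.
Weyl's inequality gives $\nu(T,r)\leq\nu(T',r+\|T-T'\|)$.
For $y\in M$ we put $\nu_\tau(y,r)=\tau(1_{[0,r]}(|y|))$.

Two elementary estimates will be used without comment.
For $\delta\leq1$, every subset of the unit ball of a real normed space of dimension $k$ has a $\delta$-net with at most $(3/\delta)^k$ points.
A Euclidean ball of radius $r$ in $\C^k$ has volume at most $(\pi er^2/k)^k$.

\subsection{Microstates Free Entropy}

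Let $R\geq\max(1,\|x_1\|,\ldots,\|x_n\|)$.
Let $\Gamma(k,\vartheta,N)$ be the set of $X\in H_N^n$ with $\|X\|\leq R+1$ whose normalized moments of degree at most $k$ are within $\vartheta$ of those of $x$.
Then
\[
\chi(x)=\inf_{k,\vartheta}\limsup_{N\to\infty}\Big(\frac1{N^2}\log\vol\Gamma(k,\vartheta,N)+\frac n2\log N\Big),
\]
and this does not depend on $R$ (see \cite{V2}).
Let $\gamma_N$ be the law of a GUE tuple, which has density $(N/2\pi)^{nN^2/2}\exp(-\frac N2\sum_j\Tr G_j^2)$.
It follows that
\begin{equation}\label{eq:A}
A:=\frac n2\log2\pi+\frac12\sum_j\tau(x_j^2)-\chi(x)
=-\inf_{k,\vartheta}\limsup_{N\to\infty}\frac{\log\gamma_N(\Gamma(k,\vartheta,N))}{N^2}\geq0.
\end{equation}
We also recall that $\gamma_N(\|G\|\leq3)\to1$.

For a non-decreasing function $f\geq0$, put $I(f)=\int_0^1f(r)\,dr/r$.
If $f\leq1$ on $(0,\infty)$, $a\geq1$, and $\beta>0$, then
\begin{equation}\label{eq:rescale}
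I\big(r\mapsto f(ar^\beta)\big)\leq\beta^{-1}(I(f)+\log a).
\end{equation}
For a finite measure $\mu$ on $\R$, put $f_\mu(r)=(\mu\otimes\mu)\{(s,t):|s-t|\leq r\}$.
Then $I(f_\mu)=\iint\log^+|s-t|^{-1}\,d\mu\,d\mu$.
By \cite[Proposition 4.5]{V2}, a self-adjoint $y\in M$ with spectral measure $\mu$ satisfies
\begin{equation}\label{eq:onevar}
\chi(y)=\iint\log|s-t|\,d\mu(s)\,d\mu(t)+\frac34+\frac12\log2\pi\geq-I(f_\mu).
\end{equation}

\subsection{Non-Microstates Free Entropy and the Two Conjectures}
\label{subsec:conj}

Let $z=(z_1,\ldots,z_m)$ be self-adjoint, and let $s=(s_1,\ldots,s_m)$ be a standard semicircular family free from $z$.
Let $E$ be the trace-preserving conditional expectation onto $W^*(z+\e s)$.
By \cite[Corollary 3.9]{V5}, the free Fisher information of $z+\e s$ is
\begin{equation}\label{eq:fisher}
\Phi^*(z+\e s)=\e^{-2}\sum_j\|E(s_j)\|_2^2.
\end{equation}
The definition of $\chi^*$ in \cite{V5} shows that $\chi^*(z)>-\infty$ if and only if $\int_0^1\Phi^*(z+\sqrt t\,s)\,dt<\infty$.
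One always has $\chi\leq\chi^*$ \cite{BCG}.
If the $z_j$ are free, then both entropies equal $\sum_j\chi(z_j)$ \cite{V2,V5}.

Write $y^\circ$ for right multiplication by $y\in M$ on $L^2(M)$.
We call a tuple $z$ in $M$ \emph{non-degenerate} if the only finite-rank operators $T_j$ on $L^2(M)$ with $\sum_j[T_j,z_j^\circ]=0$ are $T_1=\cdots=T_m=0$.
In the notation of \cite{CS}, this is the condition $\Delta_M(z)=m$.
By a theorem of Connes and Shlyakhtenko \cite{CoS}, a generating tuple of $M$ with $\chi^*>-\infty$ is non-degenerate (see also \cite[Section 2.2]{CS}).

\begin{conj}[{\cite[Section 3]{CS}}]\label{conj:one}
If $\chi(x)>-\infty$ and $P=P^*\in\cP$ is not constant, then $\chi(P(x))>-\infty$.
\end{conj}

The second statement is the entropy assertion in the conjecture of \cite[Section 2.4]{CS}.

\begin{conj}\label{conj:many}
Suppose that $M=W^*(x)$ and $\chi^*(x)>-\infty$.
If $z$ is a non-degenerate tuple of self-adjoint polynomials in $x$, then $\chi^*(z)>-\infty$.
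\end{conj}

\section{Non-Composite Polynomials}
\label{sec:algebra}

In this section, we associate to a polynomial a finite set of exceptional values and a family of shift operators.

\subsection{Factorization in the Free Algebra}

A polynomial \emph{factors} if it is a product of two non-constant elements of $\cP$.
A non-constant polynomial is \emph{composite} if it equals $p(Q)$ for some $Q\in\cP$ and some $p\in\C[t]$ with $\deg p\geq2$.
We rely on three known results.

\begin{thm}\label{thm:algebra}
Let $P\in\cP$ be non-constant.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Cohn \cite{Cohn})} Every left ideal of $\cP$ is a free left module.
\item \textup{(Bergman \cite{Bergman})} The centralizer of $P$ is $\C[Q]$ for some $Q\in\cP$.
\item \textup{(Vol\v{c}i\v{c} \cite{Volcic})} If $P-s$ factors for infinitely many $s\in\C$, then $P$ is composite.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:decompose}
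Every non-constant $P=P^*$ equals $p(Q)$ for some $p\in\R[t]$ and some non-composite $Q=Q^*$.
\end{lem}
\begin{proof}
The centralizer $\C[Q_0]$ of $P$ is closed under adjoints, so $Q_0^*$ is an affine function of $Q_0$.
One of $Q_0+Q_0^*$ and $i(Q_0-Q_0^*)$ is non-constant; call it $Q$.
Then $Q$ generates the centralizer, so $P=p(Q)$, and $p$ is real because $P=P^*$.
If $Q=p_1(Q_1)$, then $Q_1$ commutes with $P$.
Thus $\deg Q_1\geq\deg Q$ and $\deg p_1=1$.
\end{proof}

\subsection{Shift Operators}

Fix a non-composite $P=P^*$ of degree $d\geq1$, and put $D=\dim\W_d$.

\begin{defn}\label{def:shift}
Let $\Sigma$ be the finite set consisting of $P(0)$ and all $s\in\R$ for which $P-s$ factors.
For $s\in\R\setminus\Sigma$, define linear maps $S_j=S_j(s)$ on $\cP$ by
\begin{equation}\label{eq:shift}
b=\sum_jt_j\,S_jb+\frac{b(0)}{P(0)-s}(P-s).
\end{equation}
For a word $w=t_{j_1}\cdots t_{j_l}$, put $S_w=S_{j_l}\cdots S_{j_1}$.
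\end{defn}

These are the usual left transductions, taken modulo $P-s$.
They preserve $\W_d$ and satisfy $S_j(t_ib)=\delta_{ij}b$ and $S_j(P-s)=0$.
If $P(Y)v=sv$, then
\begin{equation}\label{eq:eigen}
b(Y)v=\sum_jY_j\,(S_jb)(Y)v.
\end{equation}

\begin{lem}\label{lem:invariant}
If $s\notin\Sigma$, then every non-zero subspace $K\subseteq\W_d$ invariant under $S_1,\ldots,S_n$ contains $1$.
\end{lem}
\begin{proof}
Let $\mathfrak a$ be the left ideal generated by $K$ and $P-s$, and let $\mathfrak m$ be the ideal of polynomials with no constant term.
By \eqref{eq:shift}, the class of $P-s$ spans $\mathfrak a/\mathfrak m\mathfrak a$.
Hence the free module $\mathfrak a$ has rank one, say $\mathfrak a=\cP g$.
Since $0\neq K\subseteq\mathfrak a$, we have $\deg g<d$.
As $P-s\in\cP g$ does not factor, $g$ is constant, and so $1\in\mathfrak a$.

Suppose that $1\notin K$.
Choose a linear functional $\phi$ on $\cP$ which vanishes on $K+\C(P-s)$ and has $\phi(1)=1$.
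Consider the formal series $\Psi(b)=\sum_w\phi(S_wb)\,w$.
It vanishes for $b\in K+\C(P-s)$, and $\Psi(t_jb)=\phi(t_jb)+t_j\Psi(b)$.
By induction, $\Psi(ab)-a\Psi(b)$ is a polynomial of degree less than $\deg a$.

Since $1\in\mathfrak a$, it follows that $\Psi(1)$ is a polynomial, and its constant term is $1$.
Taking $a=P-s$ and $b=1$ now shows that the non-zero polynomial $(P-s)\Psi(1)$ has degree less than $d$, which is impossible.
\end{proof}

We need this statement with polynomial control near $\Sigma$.

\begin{lem}\label{lem:cyclic}
Given $R',c>0$, there is an integer $k_0\geq1$ such that the following holds for all small $\delta>0$.
If $|s|\leq R'$, $\dist(s,\Sigma)\geq\delta$, and $b\in\W_d$ has $|b|=1$, then there are scalars $c_w$, indexed by the words of length less than $D$, with
\[
\sum_w|c_w|\leq\delta^{-k_0}\qquad\text{and}\qquad\Big|1-\sum_wc_wS_wb\Big|<c.
\]
\end{lem}
\begin{proof}
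The spans of $\{S_wb:\deg w\leq l\}$ stabilize by $l=D-1$.
Thus Lemma \ref{lem:invariant} gives scalars satisfying the second inequality, and the same scalars work in a neighbourhood of $(s,b)$.
By compactness, for each $\delta$ some bound on $\sum_w|c_w|$ suffices for all $(s,b)$.
The infimum of these bounds is a semialgebraic function of $\delta$, by the Tarski--Seidenberg theorem.
Such a function grows at most polynomially in $1/\delta$ \cite[Section 2.6]{BCR}.
\end{proof}

\section{Microstates at Many Scales}
\label{sec:scales}

From here through Section \ref{sec:main}, we assume that $\chi(x)>-\infty$, so that $A<\infty$.
The letters $C$ and $c$ denote positive constants which may change from line to line.
They depend only on $n$, $R$, and the degree $d$ or the polynomial $P$ under discussion, and never on $A$.

\subsection{A Choice of Microstates}

We first discard the microstates that fail to expand small subspaces.

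\begin{prop}\label{prop:omega}
For $N$ in an infinite set of integers, there are Borel sets $\Omega_N\subseteq H_N^n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\gamma_N(\Omega_N)\geq e^{-(A+1)N^2}$, and $\|X\|\leq R+1$ on $\Omega_N$.
\item Each moment of $X$ converges to the corresponding moment of $x$, uniformly over $X\in\Omega_N$.
\item Let $X\in\Omega_N$ and $e^{-N}\leq\delta\leq e^{-1}$.
Suppose that $U,U'\subseteq\C^N$ have dimensions $u,u'\leq N/2$, and that $\|(1-e_{U'})e_U\|\leq\delta$ and $\|(1-e_{U'})X_je_U\|\leq\delta$ for all $j$.
Then
\[
nu-u'\leq\frac{nuu'}N+\frac{C(1+A)N}{|\log\delta|}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:A} and a diagonal argument, there are sets satisfying (i) and (ii) with measure at least $2e^{-(A+1)N^2}$.

Fix $\delta,u,u'$, and suppose that $\|X\|\leq R+1$ and that $X$ has subspaces as in (iii).
Replacing $U$ by $e_{U'}U$ and $\delta$ by $C\delta$, we may assume that $U\subseteq U'$.
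Such a pair is described by an isometry $\C^{u'}\to\C^N$.
After increasing $C$, we may take the isometry from a fixed net with at most $(3/\delta)^{2Nu'}$ points.

For a fixed pair, the blocks $(1-e_{U'})X_je_U$ consist of $nu(N-u')$ independent complex Gaussians of variance $1/N$.
Each block must have Hilbert--Schmidt norm at most $C\delta\sqrt u$.
As $N-u'\geq N/2$, the measure of the set of all such $X$ is at most
\[
(3/\delta)^{2Nu'}(C\delta)^{2nu(N-u')}\leq e^{CN^2}\delta^{2N(nu-u'-nuu'/N)}.
\]
This is at most $e^{-(A+2)N^2}$ when the inequality in (iii) fails with a large enough constant.
We remove these sets for all such $u,u'$ and all $\delta=e^{-l}$ with $l\in\{1,\ldots,N\}$.
There are at most $N^3$ of them, so (i) survives for large $N$.
The other values of $\delta$ are covered by doubling the constant.
\end{proof}

From now on $N$ runs through this set of integers.

\subsection{The Cost of a Scale}

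Put $L=R+4$.

\begin{defn}
A \emph{scale} is a pair $(\e,\lambda)$ with $0<\lambda\leq1/(2L)$ and $0<\e\leq\lambda^4$.
For $Y\in H_N^n$, let
\[
\E(Y)=\{G\in H_N^n:\|G\|\leq L,\ \dist(Y+\e G,\Omega_N)\leq\e\lambda^2\}.
\]
We call $Y$ \emph{admissible} if $\E(Y)$ is non-empty.
The \emph{cost} of the scale is
\[
\kappa(\e,\lambda)=\liminf_{N\to\infty}\Big(-\frac1{N^2}\log\sup_Y\gamma_N(\E(Y))\Big)\geq0.
\]
\end{defn}

An admissible $Y$ lies within $2L\e$ of a point of $\Omega_N$, and so $\|Y\|\leq R+2$.
In what follows, ``small $\lambda$'' means that $\lambda$ is below a constant.
The meaning of ``large $N$'' may depend on $x$, on the scale, and on other fixed data, but not on $Y$ or $G$.

Suppose that $\deg Q\leq d$, $|Q-Q(0)|\leq C$, and $\vartheta>0$.
Then Proposition \ref{prop:omega}(ii) and Weyl's inequality give, for small $\lambda$, large $N$, and $G\in\E(Y)$,
\begin{equation}\label{eq:counts}
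\begin{split}
\big(\nu_\tau(Q(x),\e\lambda^2)-\vartheta\big)N&\leq\nu(Q(Y+\e G),\e\lambda)\\
&\leq\nu(Q(Y),\e/\lambda)\leq\big(\nu_\tau(Q(x),\e\lambda^{-2})+\vartheta\big)N.
\end{split}
\end{equation}

The next lemma loses nothing in passing from one scale to the next.
This is what allows us to work with finite entropy and nothing stronger.

\begin{lem}\label{lem:chain}
If $(\e_i,\lambda_i)_{i=1}^p$ are scales with $\e_{i+1}\leq\e_i\lambda_i^3$, then $\sum_i\kappa(\e_i,\lambda_i)\leq A+1$.
\end{lem}
\begin{proof}
Let $G^{(0)},\ldots,G^{(p)}$ be independent GUE tuples, and choose $\e_0>0$ with $\sum_{i=0}^p\e_i^2=1$.
Then $X=\sum_{i=0}^p\e_iG^{(i)}$ has law $\gamma_N$.
Each $G^{(i)}-\e_iX$ is independent of $X$ and is $(1-\e_i^2)^{1/2}$ times a GUE tuple.
Hence, for large $N$, the event that $X\in\Omega_N$ and $\|G^{(i)}\|\leq L$ for all $i$ has probability at least $\frac12\gamma_N(\Omega_N)$.

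Put $Y^{(i)}=\sum_{l<i}\e_lG^{(l)}$.
On this event we have $G^{(i)}\in\E(Y^{(i)})$ at the $i$th scale, because $L\sum_{l>i}\e_l\leq2L\e_i\lambda_i^3\leq\e_i\lambda_i^2$.
Conditioning successively on $G^{(0)},\ldots,G^{(i-1)}$, we see that $\frac12\gamma_N(\Omega_N)$ is at most the product over the $p$ scales of $\sup_Y\gamma_N(\E(Y))$.
Taking logarithms completes the proof.
\end{proof}

\begin{lem}\label{lem:sum}
Let $f$ and $g$ be non-negative non-decreasing functions on $(0,1)$, with $f\leq1$.
Suppose that every scale with $\lambda\leq\lambda_0$ satisfies
\begin{equation}\label{eq:window}
f(\e\lambda^2)\leq C_0\Big(\frac{\kappa(\e,\lambda)}{|\log\lambda|}+f(\e\lambda^{-2})-f(\e\lambda^2)+g(\lambda)\Big).
\end{equation}
Then $I(f)\leq C(1+A+I(g))$, where $C$ depends only on $C_0$, $\lambda_0$, and $R$.
\end{lem}
\begin{proof}
Choose $\eta\in(0,1/6]$ so that $q=1+3\eta$ satisfies $(1+C_0)/q-C_0q\geq1/2$.
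Choose $u_0$ with $e^{-\eta u_0}\leq\min(\lambda_0,1/(2L))$, and put
\[
u_i=q^iu_0,\qquad\e_i=e^{-u_i},\qquad\lambda_i=e^{-\eta u_i}.
\]
These are scales with $\e_{i+1}=\e_i\lambda_i^3$ and $\e_i\lambda_i^{-2}\leq\e_{i-1}$.
Therefore
\[
(1+C_0)f(\e_{i+1})\leq C_0f(\e_{i-1})+\frac{C_0\kappa(\e_i,\lambda_i)}{\eta u_i}+C_0g(\lambda_i).
\]
Multiply by $u_i$ and sum over $1\leq i\leq p$.
With $T=\sum_{i=0}^{p+1}u_if(\e_i)$, Lemma \ref{lem:chain} gives
\[
\frac{1+C_0}q(T-u_0-u_1)\leq C_0qT+\frac{C_0(A+1)}\eta+C_0\sum_{i\geq1}u_ig(\lambda_i).
\]
By monotonicity, the last sum is at most $\frac q{q-1}\int_0^\infty g(e^{-\eta u})\,du=\frac q{3\eta^2}I(g)$.
Thus $T\leq C(1+A+I(g))$ for every $p$.
The result follows, since $I(f)\leq u_0+3\eta\sum_{i\geq0}u_if(\e_i)$.
\end{proof}

\section{From Left Independence to Two-Sided Independence}
\label{sec:transfer}

To verify \eqref{eq:window}, we need lower bounds for the cost.
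In this section, we show that they follow from a condition on the left action of $\cP$ on vectors.

\subsection{Independent Sequences of Vectors}

Fix $d\geq1$ and $Y\in H_N^n$.

\begin{defn}
Let $v_1,\ldots,v_q\in\C^N$ be orthonormal, and put $F_\alpha=\operatorname{span}\{b(Y)v_\beta:b\in\W_d,\ \beta\leq\alpha\}$.
The sequence is \emph{$\delta$-independent} if
\[
\dist(b(Y)v_\alpha,F_{\alpha-1})\geq\delta|b|\qquad\text{for all }\alpha\text{ and all }b\in\W_d.
\]
\end{defn}

\begin{prop}\label{prop:density}
Let $v_1,\ldots,v_q$ be $\delta$-independent, and let $Q$ be non-constant of degree at most $d$.
Let $\mathcal I$ be a set of pairs $(\alpha,\beta)$ with $\alpha\neq\beta$ which never contains both $(\alpha,\beta)$ and $(\beta,\alpha)$.
Under $\gamma_N$, the variables
\[
\xi_{\alpha\beta}=\langle dQ_Y(G)v_\alpha,v_\beta\rangle,\qquad(\alpha,\beta)\in\mathcal I,
\]
have a joint density on $\C^{\mathcal I}$ bounded by $\big(N/(\pi\delta^4|Q-Q(0)|^2)\big)^{|\mathcal I|}$.
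\end{prop}
\begin{proof}
Let $\pi_\alpha$ be the projection onto $F_\alpha\ominus F_{\alpha-1}$.
The blocks $\pi_\beta G_j\pi_\alpha$ are independent for different $j$ and different unordered pairs $\{\alpha,\beta\}$.
Moving the left factors across the inner product gives
\[
\xi_{\alpha\beta}=\sum_j\sum_{w=at_jb}Q_w\langle G_jb(Y)v_\alpha,a^*(Y)v_\beta\rangle.
\]
Let $\xi'_{\alpha\beta}$ be the same sum with $G_j$ replaced by $\pi_\beta G_j\pi_\alpha$.
Since $b(Y)v_\alpha\in F_\alpha$ and $a^*(Y)v_\beta\in F_\beta$, the difference $\xi_{\alpha\beta}-\xi'_{\alpha\beta}$ involves only blocks with $\alpha'+\beta'<\alpha+\beta$.

Consider the linear maps $\Lambda(b)=\pi_\alpha b(Y)v_\alpha$ and $\Lambda'(a)=\overline{\pi_\beta a^*(Y)v_\beta}$ on $\W_d$.
The first is bounded below by $\delta$ by hypothesis, and so is the second, because $|a^*|=|a|$.
Hence $\Lambda'\otimes\Lambda$ is bounded below by $\delta^2$.
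The variable $\xi'_{\alpha\beta}$ is a rotation-invariant complex Gaussian of variance
\[
\frac1N\sum_j\|(\Lambda'\otimes\Lambda)(\partial_jQ)\|^2\geq\frac{\delta^4}N\sum_w(\deg w)|Q_w|^2\geq\frac{\delta^4}N|Q-Q(0)|^2.
\]
Order $\mathcal I$ so that $\alpha+\beta$ is non-decreasing.
Then $\xi'_{\alpha\beta}$ is independent of the family consisting of $\xi_{\alpha\beta}-\xi'_{\alpha\beta}$ and all earlier variables.
So each conditional density is at most $N/(\pi\delta^4|Q-Q(0)|^2)$.
\end{proof}

\subsection{A Small Ball Estimate}

\begin{prop}\label{prop:smallball}
Let $(\e,\lambda)$ be a scale with $\lambda$ small, and let $\|Y\|\leq R+2$.
Let $\deg Q\leq d$ and $c\leq|Q-Q(0)|\leq C$.
Given $s_1,\ldots,s_K\in\R$, let $E_k$ and $E_k'$ be the spans of the right and of the left singular vectors of $Q(Y)-s_k$ with singular values at most $\e/\lambda$.

Suppose that some $\lambda^{1/10}$-independent sequence contains $2K$ pairwise disjoint sets $V_k\subseteq E_k$ and $V_k'\subseteq E_k'$ with $|V_k|=|V_k'|=p_k\geq\lambda^{1/10}N$.
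Then
\[
\gamma_N\Big(\|G\|\leq L\text{ and }\nu(Q(Y+\e G)-s_k,\e\lambda)\geq\dim E_k-\frac{p_k}{100}\text{ for all }k\Big)\leq\lambda^{\sum_kp_k^2}.
\]
\end{prop}
\begin{proof}
Let $G$ lie in this event, fix $k$, and put $T=Q(Y)-s_k$ and $p=p_k$.
Within $\e\lambda$ of $Q(Y+\e G)-s_k$ there is a matrix $T'$ whose kernel has dimension at least $\dim E_k-p/100$.
We have
\[
\|T'-T-\e\,dQ_Y(G)\|\leq C\e\lambda\qquad\text{and}\qquad\|T'-T\|\leq C\e.
\]
Write these matrices in block form from $E_k\oplus E_k^\perp$ to $E_k'\oplus E_k'^\perp$.
Then $T$ is block diagonal, and $T'_{22}$ has an inverse of norm at most $2\lambda/\e$.
The Schur complement $T'_{11}-T'_{12}(T'_{22})^{-1}T'_{21}$ therefore lies within $C\e\lambda$ of $T'_{11}$.
It has rank at most $p/100$ and norm at most $2\e/\lambda$.

Divide by $\e$ and keep only the entries indexed by $V_k$ and $V_k'$.
We find that the matrix $(\langle dQ_Y(G)v,v'\rangle)_{v'\in V_k',\,v\in V_k}$ lies in a translate, not depending on $G$, of the set $\mathcal S$ of $p\times p$ matrices within $C\lambda$ of a matrix of rank at most $p/100$ and norm at most $2/\lambda$.

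A matrix of the latter kind is $2/\lambda$ times a product of contractions of sizes $p\times r$ and $r\times p$, where $r=\lfloor p/100\rfloor$.
Taking $\lambda^2$-nets for the two factors, we cover $\mathcal S$ by at most $(3\lambda^{-2})^{p^2/25}$ operator norm balls of radius $C\lambda$.
Each has Hilbert--Schmidt radius at most $C\lambda\sqrt p$, and so volume at most $(C\lambda^2/p)^{p^2}$.
By Proposition \ref{prop:density}, the probability in question is at most
\[
\prod_k\Big(C\lambda^{-2/25}\cdot\frac{\lambda^2}{p_k}\cdot N\lambda^{-2/5}\Big)^{p_k^2}\leq\prod_k(C\lambda^{7/5})^{p_k^2}\leq\lambda^{\sum_kp_k^2}.\qedhere
\]
\end{proof}

\section{Concentration Near a Single Point}
\label{sec:point}

Lemma \ref{lem:cyclic} says nothing at the points of $\Sigma$.
In this section, we bound the mass near a single point by a separate argument, which applies to every non-zero polynomial.

\subsection{Square Integrability of Concentration Functions}

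\begin{defn}
For $d\geq0$ and $r>0$, let $\omega_d(r)=\sup\{\nu_\tau(Q(x),r):\deg Q\leq d,\ |Q|=1\}$.
\end{defn}

\begin{thm}\label{thm:point}
For every $d$, we have $I(\omega_d^2)\leq C(1+A)$.
\end{thm}

The choice of vectors in the proof is a quantitative form of Amitsur's lemma on locally linearly dependent operators \cite{Amitsur}.

\begin{proof}
We argue by induction on $d$, noting that $\omega_0(r)=0$ for $r<1$.
By Lemma \ref{lem:sum} and \eqref{eq:rescale}, it suffices to verify \eqref{eq:window} with
\[
f=\omega_d^2\qquad\text{and}\qquad g(\lambda)=\omega_{d-1}(\lambda^{1/20})^2+\lambda^{1/10}.
\]
Fix a scale with $\lambda$ small.
Put $D=\dim\W_d$, $\sigma=1/(10^4D)$, and $\omega=\omega_d(\e\lambda^2)$.
The inequality holds trivially, with $C_0=1/\sigma$, unless
\begin{equation}\label{eq:stable}
\omega_d(\e\lambda^{-2})<(1+\sigma)\omega,\qquad\omega_{d-1}(\lambda^{1/20})<\omega/10,\qquad\omega>\lambda^{1/20}.
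\end{equation}
So assume \eqref{eq:stable}.

Choose $Q$ with $\deg Q\leq d$, $|Q|=1$, and $\nu_\tau(Q(x),\e\lambda^2)>(1-\sigma)\omega$.
Then $|Q(0)|\leq\e\lambda^2+C|Q-Q(0)|$, which forces $|Q-Q(0)|\geq c$.
Let $N$ be large and $Y$ admissible.
Let $E$ and $E'$ be the spaces of Proposition \ref{prop:smallball} for $K=1$ and $s_1=0$.
By \eqref{eq:counts}, every $G\in\E(Y)$ satisfies
\begin{equation}\label{eq:onecluster}
(1-\sigma)\omega N\leq\nu(Q(Y+\e G),\e\lambda)\leq\dim E\leq(1+\sigma)\omega N.
\end{equation}
Apply Proposition \ref{prop:omega}(ii) to a finite net of the unit sphere of $\W_d$.
Together with \eqref{eq:stable} and Weyl's inequality, this gives
\begin{equation}\label{eq:lower}
\nu(b(Y),\lambda^{1/20}/2)\leq\omega N/10\qquad\text{for all }b\in\W_d\text{ with }|b|=1.
\end{equation}

Put $p=\lfloor\omega N/(20D)\rfloor$.
We construct a $\lambda^{1/10}$-independent sequence consisting of $p$ vectors of $E$ followed by $p$ vectors of $E'$.
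Suppose that $v_1,\ldots,v_{\alpha-1}$ have been chosen, and put $F=F_{\alpha-1}$, so that $\dim F\leq\omega N/10$.
Let $Z$ be $E\cap F^\perp$ or $E'\cap F^\perp$, as appropriate.
Then $\dim Z\geq4\omega N/5$.

Let $b\in\W_d$ with $|b|=1$.
By \eqref{eq:lower}, there is a subspace of $Z$ of codimension at most $\omega N/5$ which $b(Y)$ maps into $F^\perp$ and on which $b(Y)$ is bounded below by $\lambda^{1/20}/2$.
So for a uniformly random unit vector $v\in Z$, the quadratic form
\[
b\mapsto\|(1-e_F)b(Y)v\|^2
\]
has mean at least $\lambda^{1/10}|b|^2/8$.
Each of its $D^2$ coefficients is of the form $\langle Tv,v\rangle$ with $\|T\|\leq C$, and so has variance at most $C/\dim Z$.
Hence, for large $N$, some $v$ makes the form at least $\lambda^{1/5}|b|^2$ for all $b$.
We take $v_\alpha=v$, which is orthogonal to the earlier vectors since they lie in $F$.

Now $p\geq\lambda^{1/10}N$ and $2\sigma\omega N\leq p/100$.
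Thus \eqref{eq:onecluster} and Proposition \ref{prop:smallball} give $\gamma_N(\E(Y))\leq\lambda^{p^2}$.
Consequently $\kappa(\e,\lambda)\geq(\omega/(20D))^2|\log\lambda|$, which proves \eqref{eq:window}.
\end{proof}

\section{Polynomials Have Finite Free Entropy}
\label{sec:main}

Theorem \ref{thm:point} controls the heaviest cluster at each scale, whereas the logarithmic energy involves all clusters.
We therefore need independent sequences that draw on many clusters at once.

\subsection{Independent Sequences of Eigenvectors}

Let $P=P^*$ be non-composite of degree $d$, and let $D$ and $\Sigma$ be as in Section \ref{sec:algebra}.

\begin{defn}
Given $Y$, $\lambda$, and an orthonormal sequence, the \emph{greedy selection} examines the vectors in order.
It keeps a vector if appending it to those already kept gives a $\lambda^{1/10}$-independent sequence, and discards it otherwise.
\end{defn}

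\begin{lem}\label{lem:greedy}
There are constants $\beta,\theta,c_1\in(0,1/2]$ such that the following holds for every scale with $\lambda$ small, all large $N$, and every admissible $Y$.
Let $v_1,\ldots,v_q$ be orthonormal eigenvectors of $P(Y)$, with $q\leq\theta N$, whose eigenvalues are at distance at least $\lambda^\beta$ from $\Sigma$.
Then the greedy selection keeps at least
\[
c_1q-\frac{C(1+A)N}{|\log\lambda|}
\]
of them.
\end{lem}
\begin{proof}
Choose $R'$ and $c$ so that $\|P(Y)\|\leq R'$ and $\|b(Y)\|\leq1/4$ whenever $\|Y\|\leq R+2$, $b\in\W_d$, and $|b|<c$.
Let $k_0$ be given by Lemma \ref{lem:cyclic}, and put
\[
C_1=2D(2n)^D,\quad k=6D+k_0+1,\quad i_0=4nDC_1,\quad\beta=\frac1{10k^{i_0}},\quad\theta=\frac1{4C_1n^2D^2},\quad\delta=\lambda^\beta.
\]
Define $B:\W_d^{\oplus q}\to\C^N$ by $B(b_1,\ldots,b_q)=\sum_\alpha b_\alpha(Y)v_\alpha$.
Let $\mathbf S_j$ act on the $\alpha$th summand as $S_j(s)$, where $s$ is the eigenvalue of $v_\alpha$.
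By \eqref{eq:shift} and \eqref{eq:eigen},
\[
B=\sum_jY_jB\mathbf S_j,\qquad\|B\|\leq C,\qquad\|\mathbf S_j\|\leq C/\delta.
\]
The rest of the proof has three steps.

\underline{\textit{Step 1: Truncating the range of $B$.}}
The map $B$ has at most $Dq$ non-zero singular values.
So for some $h=\delta^{k^i}$ with $0\leq i<i_0$, at most $q/(4nC_1)$ of them lie in $(h^k,h]$.
Note that $\lambda^{1/10}\leq h^k\leq h\leq\delta$.

Let $U_+\subseteq U$ be the spans of the left singular vectors of $B$ with singular values greater than $h$ and $h^k$, respectively.
Define $\mathbf Y:U^{\oplus n}\to\C^N$ by $\mathbf Y(y_1,\ldots,y_n)=\sum_jY_jy_j$.
For $\xi\in\W_d^{\oplus q}$, put $y(\xi)=(e_UB\mathbf S_j\xi)_{j=1}^n$.
Since $\|(1-e_U)B\|\leq h^k$,
\begin{equation}\label{eq:lift}
\|y(\xi)\|\leq Ch^{-1}|\xi|\qquad\text{and}\qquad\|B\xi-\mathbf Yy(\xi)\|\leq Ch^{k-1}|\xi|.
\end{equation}

\underline{\textit{Step 2: The map $\mathbf Y$ has few small singular values.}}
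Let $Z\subseteq U^{\oplus n}$ be the span of the right singular vectors of $\mathbf Y$ with singular values at most $h^4$, and put $U'=\mathbf Y(Z^\perp)$.
Then $\dim U'=n\dim U-\dim Z\leq nDq\leq N/2$ and $\|(1-e_{U'})\mathbf Y\|\leq h^4$.

Every unit vector of $U_+$ equals $B\xi$ for some $\xi$ with $|\xi|\leq1/h$.
By \eqref{eq:lift}, it lies within $Ch^2\leq\delta$ of $U'$.
Also, if $X\in\Omega_N$ is within $2L\e$ of $Y$, then $\|(1-e_{U'})X_je_{U_+}\|\leq h^4+2L\e\leq\delta$.
Thus Proposition \ref{prop:omega}(iii) applies to $U_+$ and $U'$.
By the choice of $h$ and $\theta$, it gives
\begin{equation}\label{eq:Z}
\dim Z=n(\dim U-\dim U_+)+(n\dim U_+-\dim U')\leq\frac q{2C_1}+\frac{C(1+A)N}{|\log\lambda|}.
\end{equation}

\underline{\textit{Step 3: The discarded vectors lie near a small subspace.}}
Suppose that $a$ vectors are kept.
Let $K_0$ be the span of their images under all $b(Y)$ with $b\in\W_d$, so that $\dim K_0\leq Da$.
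Let $\mathbf Y^+$ be the inverse of $\mathbf Y:Z^\perp\to U'$, extended by zero on $U'^\perp$.
Define $K_{l+1}$ to be the sum of the $n$ coordinate projections of $Z+\mathbf Y^+K_l$, and put $K=\sum_{l<D}K_l$.
Since $\dim K_{l+1}\leq n(\dim K_l+\dim Z)$,
\begin{equation}\label{eq:K}
\dim K\leq\tfrac12C_1(Da+\dim Z).
\end{equation}

Put $\rho_l(\xi)=\dist(B\xi,K_l)+h^k|\xi|$.
We have $y(\xi)-\mathbf Y^+\mathbf Yy(\xi)\in Z$ and $\|\mathbf Y^+\|\leq h^{-4}$.
So \eqref{eq:lift} shows that $y(\xi)$ is within $Ch^{-5}\rho_l(\xi)$ of $Z+\mathbf Y^+K_l$.
The $j$th coordinate of $y(\xi)$ differs from $B\mathbf S_j\xi$ by at most $Ch^{k-1}|\xi|$.
Hence, for small $\lambda$,
\[
\rho_{l+1}(\mathbf S_j\xi)\leq h^{-6}\rho_l(\xi).
\]

If $v_\alpha$ is discarded, then $\dist(b(Y)v_\alpha,K_0)<\lambda^{1/10}\leq h^k$ for some $b\in\W_d$ with $|b|=1$.
Placing $b$ in the $\alpha$th summand and iterating, we obtain
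\[
\dist((S_wb)(Y)v_\alpha,K)\leq2h^{k-6D}
\]
for all words $w$ of length less than $D$.
Lemma \ref{lem:cyclic} now gives $\dist(v_\alpha,K)\leq\frac14+2h^{k-6D-k_0}\leq\frac12$.
As the $v_\alpha$ are orthonormal, at most $2\dim K$ of them can be discarded.
By \eqref{eq:Z} and \eqref{eq:K},
\[
q-a\leq C_1Da+\frac q2+\frac{C(1+A)N}{|\log\lambda|}.
\]
This proves the lemma with $c_1=1/(2+2C_1D)$.
\end{proof}

\subsection{The Entropy Inequality}

We can now prove Conjecture \ref{conj:one}.

\begin{thm}\label{thm:main}
Let $P=P^*\in\cP$ be non-constant and let $R\geq1$.
There are $C,C'>0$, depending only on $n$, $P$, and $R$, such that every self-adjoint tuple $x$ in a tracial von Neumann algebra with $\|x_j\|\leq R$ satisfies
\[
\chi(P(x))\geq C\chi(x)-C'.
\]
In particular, if $\chi(x)>-\infty$, then $\chi(P(x))>-\infty$.
\end{thm}
\begin{proof}
We may assume that $A<\infty$.
Let $\mu$ be the spectral measure of $P(x)$.
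By \eqref{eq:A} and \eqref{eq:onevar}, it suffices to prove that $I(f_\mu)\leq C(1+A)$.

\underline{\textit{Case 1: $P$ is not composite.}}
Take $\beta,\theta,c_1$ from Lemma \ref{lem:greedy}, and put $\sigma=c_1\theta/3000$.
Write $\mu(s,r)=\mu([s-r,s+r])$, so that $f_\mu(r)=\int\mu(s,r)\,d\mu(s)$.
We will verify \eqref{eq:window} for $f=f_\mu$ and
\[
g(\lambda)=\lambda^{1/20}+\sum_{s\in\Sigma}\mu(s,3\lambda^\beta)^2+\min\Big(1,\frac{(1+A)^2}{|\log\lambda|^2}\Big).
\]
The last term contributes $2(1+A)$ to $I(g)$.
Since $\mu(s,r)\leq\omega_d(r/|P-s|)$, Theorem \ref{thm:point} and \eqref{eq:rescale} then give $I(g)\leq C(1+A)$.
Thus Lemma \ref{lem:sum} will complete this case.

Fix a scale with $\lambda$ small, and put $r=\e\lambda^2$ and $r_+=\e\lambda^{-2}$.
Call $s\in\R$ \emph{stable} if
\[
\mu(s,r_+)\leq(1+\sigma)\mu(s,r),\qquad\mu(s,r)\geq\lambda^{1/20},\qquad\dist(s,\Sigma)\geq2\lambda^\beta.
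\]
The points that are not stable contribute at most $\sigma^{-1}(f_\mu(r_+)-f_\mu(r))+g(\lambda)$ to $f_\mu(r)$.

Choose stable points $s_1,s_2,\ldots$ successively.
Among the stable points at distance more than $r_+$ from all those already chosen, take one for which $\mu(s,r)$ is at least half its supremum.
The intervals $[s_k-r,s_k+r]$ are disjoint, so the process stops, and the masses $\mu_k=\mu(s_k,r)$ have sum at most $1$.
Every stable point $s$ lies within $r_+$ of some $s_k$ with $\mu(s,r)\leq2\mu_k$.
With $\Theta=\sum_k\mu_k^2\leq1$, we conclude that
\begin{equation}\label{eq:Theta}
f_\mu(r)\leq4\Theta+\sigma^{-1}(f_\mu(r_+)-f_\mu(r))+g(\lambda).
\end{equation}

Let $\zeta=C(1+A)/|\log\lambda|$, with the constant of Lemma \ref{lem:greedy}.
If $c_1\theta\sqrt\Theta\leq4\zeta$, then $\Theta\leq Cg(\lambda)$ and \eqref{eq:window} follows.
So assume the opposite, and relabel the points so that $\mu_1\geq\mu_2\geq\cdots$.

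Let $N$ be large and $Y$ admissible.
Let $E_k$ be the spectral subspace of $P(Y)$ for $[s_k-\e/\lambda,s_k+\e/\lambda]$.
These subspaces are mutually orthogonal, and \eqref{eq:counts} shows that every $G\in\E(Y)$ satisfies
\begin{equation}\label{eq:manyclusters}
(1-\sigma)\mu_kN\leq\nu(P(Y+\e G)-s_k,\e\lambda)\leq\dim E_k\leq(1+2\sigma)\mu_kN.
\end{equation}
List $q_k=\lfloor\theta\mu_kN\rfloor$ orthonormal eigenvectors from each $E_k$, in order of increasing $k$.
Suppose that the greedy selection keeps $a_k$ of those from $E_k$.
Applying Lemma \ref{lem:greedy} to initial segments of the list gives
\[
\sum_{k\leq l}(a_k-c_1q_k)\geq-\zeta N\qquad\text{for every }l.
\]
Summing by parts and using $\mu_1\leq\sqrt\Theta$, we obtain for large $N$ that
\[
\sum_k\mu_ka_k\geq c_1\sum_k\mu_kq_k-\zeta N\mu_1\geq\tfrac12c_1\theta\Theta N.
\]
Let $\mathcal K$ be the set of $k$ with $a_k\geq c_1\theta\mu_kN/4$.
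The other indices contribute at most $c_1\theta\Theta N/4$ to the left side.
Since $a_k\leq\theta\mu_kN$, it follows that $\sum_{k\in\mathcal K}\mu_k^2\geq c_1\Theta/4$.

For $k\in\mathcal K$, put $p_k=\lfloor c_1\theta\mu_kN/8\rfloor$ and choose two disjoint sets of $p_k$ kept vectors from $E_k$.
We have $p_k\geq\lambda^{1/10}N$ and $3\sigma\mu_kN\leq p_k/100$.
Hence \eqref{eq:manyclusters} and Proposition \ref{prop:smallball} give
\[
\gamma_N(\E(Y))\leq\lambda^{\sum_{k\in\mathcal K}p_k^2}\leq\lambda^{c\Theta N^2}.
\]
The last bound does not depend on $Y$, so $\kappa(\e,\lambda)\geq c\Theta|\log\lambda|$.
With \eqref{eq:Theta}, this proves \eqref{eq:window}.

\underline{\textit{Case 2: $P$ is composite.}}
Write $P=p(Q)$ as in Lemma \ref{lem:decompose}, put $k=\deg p$, and let $\rho$ be the spectral measure of $Q(x)$.
Partition $\R$ into at most $k$ intervals on which $p$ is monotone, and let $\rho_i$ be the restrictions of $\rho$ to these.
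The oscillation of $p$ on an interval of length $l$ is at least $cl^k$, so $f_{p_*\rho_i}(r)\leq f_{\rho_i}(Cr^{1/k})$.

For any finite measure $\rho'$, the number $f_{\rho'}(r)$ lies between $\sum_{l\in\mathbb Z}\rho'([lr,(l+1)r))^2$ and three times this sum.
The Cauchy--Schwarz inequality therefore gives
\[
f_\mu(r)\leq3k\sum_if_{p_*\rho_i}(r)\leq3kf_\rho(Cr^{1/k}).
\]
The result follows from Case 1 and \eqref{eq:rescale}.
\end{proof}

As $\chi$ is additive on free variables, we can remove the algebraicity hypothesis from the corresponding result of \cite[Section 3]{CS}.

\begin{cor}
If $x_1,\ldots,x_n$ are free and their spectral measures have finite logarithmic energy, then the spectral measure of every non-constant self-adjoint polynomial in them has finite logarithmic energy.
\end{cor}

\begin{rem}
The linear dependence on $\chi(x)$ cannot be improved.
If $x$ is uniformly distributed on $[0,r]$, then $\chi(x)=\log r+O(1)$ and $\chi(x^d)=d\log r+O(1)$ as $r\to0$.
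We have made no attempt to optimize $C$.
\end{rem}

\section{Tuples of Polynomials}
\label{sec:tuples}

In this section, we show that finite entropy of a tuple with at least two entries forces an integrability condition that polynomial maps do not preserve.

\subsection{Left and Right Faces on a Fock Space}

Let $z=(z_1,\ldots,z_m)$ be self-adjoint and let $B=W^*(z)$.
We use the standard Fock space model of a semicircular family free from $B$.

\begin{cons}
Let $\mathcal F$ be the Hilbert space spanned by the words $b_0\mathsf e_{j_1}b_1\cdots\mathsf e_{j_k}b_k$ with $k\geq0$ and $b_i\in B$.
Words with different index sequences are orthogonal, and each index sequence gives a copy of $L^2(B)^{\otimes(k+1)}$.
Let $\ell_j$ and $r_j$ denote concatenation with $\mathsf e_j$ on the left and on the right.
Then $\mathcal F=L^2(B*W^*(s_1,\ldots,s_m))$ with trace vector $1$, where $s_j$ acts as $\ell_j+\ell_j^*$ on the left and as $r_j+r_j^*$ on the right.

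Algebraically, this is a free product of $B$-$B$-bimodules with left and right faces, as in \cite[Section 3.1]{CNS}.
The left operators $b,\ell_i,\ell_i^*$ commute with the right operators $b^\circ,r_j,r_j^*$, except that
\begin{equation}\label{eq:faces}
[\ell_j^*,r_j]=[r_j^*,\ell_j]=\Pi,
\end{equation}
where $\Pi$ is the projection onto $\C1$.
\end{cons}

Fix $\e>0$, put $Z_j=z_j+\e s_j$ and $\cN=W^*(Z_1,\ldots,Z_m)$, and let $E$ be the conditional expectation onto $\cN$.
Let $T_j$ be the compression of $\ell_j$ to $L^2(\cN)$.
Parts (ii) and (iii) below are Fock space versions of identities of Dabrowski \cite{Dab}.

\begin{lem}\label{lem:fock}
The following hold on $L^2(\cN)$.
\begin{enumerate}[label=(\roman*)]
\item $T_j+T_j^*=E(s_j)$.
\item $T_j^*T_j\in\cN$ and $\tau(T_j^*T_j)=\|E(s_j)\|_2^2$.
\item $\sum_j[T_j^*,Z_j]=\e(m-1+\Pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is immediate.
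Put $y_j=z_j+\e\mathsf e_j$ and consider a concatenation $g=y_{i_1}\cdots y_{i_k}$.
With $g_l=y_{i_{l+1}}\cdots y_{i_k}$ and $\alpha_l=\tau(z_{i_1}\cdots z_{i_l})$, we have
\[
\ell_j^*g=\e\sum_{l:\,i_l=j}\alpha_{l-1}g_l\qquad\text{and}\qquad Z_jg=y_jg+\e\ell_j^*g.
\]
By induction on $k$, these vectors $g$ span $\C\langle Z_1,\ldots,Z_m\rangle1$.
In particular, $L^2(\cN)$ is invariant under $\ell_j^*$, and $T_j^*$ is the restriction of $\ell_j^*$.
By traciality,
\[
\sum_j[\ell_j^*,Z_j]g=\sum_j\big(\ell_j^*(y_jg)-y_j\ell_j^*g\big)=\e mg+\e\sum_{l=1}^k(\alpha_lg_l-\alpha_{l-1}g_{l-1})=\e\big((m-1)g+\alpha_k1\big),
\]
which is (iii).

By \eqref{eq:faces}, $[T_j^*,Z_i^\circ]=[Z_i^\circ,T_j]=\e\delta_{ij}\Pi$.
Since $T_j^*\Pi=0=\Pi T_j$, the operator $T_j^*T_j$ commutes with every $Z_i^\circ$, and so it lies in $\cN$.
Its trace is $\|T_j1\|^2=\|E(s_j)\|_2^2$.
\end{proof}

\begin{prop}\label{prop:necessary}
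Let $m\geq2$ and $|z|=(\sum_jz_j^2)^{1/2}$.
If $\chi^*(z)>-\infty$, then $\int_0^1\nu_\tau(|z|,r)\,dr/r<\infty$.
\end{prop}
\begin{proof}
Put $K=1+2\sqrt m$, and let $p\in\cN$ be the spectral projection of $(\sum_jZ_j^2)^{1/2}$ for $[0,K\e]$.
The columns $(Z_j)_j$ and $(z_j)_j$ differ by at most $2\sqrt m\,\e$ in norm.
Hence $\tau(p)\geq\nu_\tau(|z|,\e)$ by the min-max principle.

Regard $p$ as a vector in $L^2(\cN)$.
Parts (i) and (ii) of Lemma \ref{lem:fock} give $\|T_jp\|\leq\|E(s_j)\|_2$ and $\|T_j^*p\|\leq2\|E(s_j)\|_2$.
By part (iii),
\[
\e(m-1)\tau(p)\leq\sum_j\big(\langle Z_jp,T_jp\rangle-\langle T_j^*p,Z_jp\rangle\big)\leq3K\e\,\tau(p)^{1/2}\Big(\sum_j\|E(s_j)\|_2^2\Big)^{1/2}.
\]
With \eqref{eq:fisher}, this shows that $\nu_\tau(|z|,\e)\leq9K^2\e^2\Phi^*(z+\e s)$.
Integrating against $d\e/\e$ completes the proof.
\end{proof}

\subsection{A Non-Degenerate Pair of Infinite Entropy}

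\begin{thm}\label{thm:counter}
Let $x_1$ have the distribution $\mu$ on $[0,1/e]$ given by $\mu([0,r])=1/|\log r|$, and let $x_2$ be a standard semicircular element free from $x_1$.
Put $M=W^*(x_1,x_2)$ and $z=(x_1,x_1x_2x_1)$.
Then $\chi(x)=\chi^*(x)>-\infty$ and $z$ is non-degenerate, but $\chi(z)=\chi^*(z)=-\infty$.
Thus Conjecture \ref{conj:many} is false, and so is its microstates analogue.
\end{thm}
\begin{proof}
The density of $\mu$ at $t$ is at most $1/t$.
If $|s-t|\leq r\leq e^{-4}$, then $s$ and $t$ are both at most $2\sqrt r$ or both at least $\sqrt r$.
Hence $f_\mu(r)\leq|\log(2\sqrt r)|^{-2}+2\sqrt r$, and $I(f_\mu)<\infty$.
By freeness, $\chi(x)=\chi^*(x)>-\infty$.
In particular, $x$ is non-degenerate.

Write $a=x_1^\circ$ and $b=x_2^\circ$, and let $T_1$ and $T_2$ have finite rank.
Then
\[
[T_1,a]+[T_2,aba]=[T_1+baT_2+T_2ab,\,a]+[aT_2a,\,b].
\]
If this vanishes, then $aT_2a=0$ and $T_1+baT_2+T_2ab=0$.
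As $a$ is injective and self-adjoint, $T_2=0$, and then $T_1=0$.
So $z$ is non-degenerate.

Finally, $|z|^2\leq5x_1^2$, so $\nu_\tau(|z|,\sqrt5\,r)\geq1/|\log r|$ for $r\leq1/e$.
This is not integrable against $dr/r$.
By Proposition \ref{prop:necessary}, $\chi^*(z)=-\infty$, and therefore $\chi(z)=-\infty$ as well.
\end{proof}

\subsection{A Determinant Condition}

The Jacobian in Theorem \ref{thm:counter} is triangular, with diagonal entries $1\otimes1$ and $x_1\otimes x_1$.
It is injective, but its Fuglede--Kadison determinant is zero.
The following variant of Voiculescu's change of variables formula \cite{V2} shows that, for $\chi$, there is no other obstruction.

\begin{prop}
Let $P=(P_1,\ldots,P_m)$ be self-adjoint polynomials, and let $\J=(\partial_jP_i(x))_{i,j}\in M_{m\times n}(M\bar\otimes M^{\mathrm{op}})$.
Then, with $C$ depending only on $n$, $P$, and $R$,
\[
\chi(P(x))\geq\chi(x)+\tfrac12(\Tr\otimes\tau\otimes\tau)(\log\J\J^*)-C.
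\]
\end{prop}
\begin{proof}
Assume that $A<\infty$, and let $d\geq1$ bound the degrees.
Put $\mathcal D=\Omega_N\times\{S\in H_N^m:\|S\|\leq3\}$.
Bounding the Gaussian density by its maximum gives $\vol\mathcal D\geq e^{-(A+C)N^2}N^{-(n+m)N^2/2}$ for large $N$.

Fix the parameters of a microstate space $\Gamma'$ for $P(x)$.
For small $\e>0$ and large $N$, the map $F(X,S)=P(X)+\e S$ sends $\mathcal D$ into $\Gamma'$.
The operator $G\mapsto aGb$ on $M_N(\C)$ has trace $\Tr(a)\Tr(b)$.
So by Proposition \ref{prop:omega}(ii), uniformly on $\mathcal D$,
\[
\frac1{2N^2}\log\det(dF\,dF^*)\longrightarrow\ell:=\tfrac12(\Tr\otimes\tau\otimes\tau)(\log(\J\J^*+\e^2)).
\]
In orthonormal coordinates, $dF$ has at most $2^{(n+m)N^2}$ maximal minors.
By the Cauchy--Binet formula, one of them has modulus at least $e^{(\ell-C)N^2}$ on a subset of $\mathcal D$ of volume at least $e^{-CN^2}\vol\mathcal D$.

Append to $F$ the $nN^2$ coordinates that this minor omits.
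By B\'ezout's theorem, the resulting map has at most $d^{mN^2}$ non-singular preimages of any point.
The appended coordinates lie in a ball of radius $C\sqrt N$, whose volume is at most $e^{CN^2}N^{-nN^2/2}$.
The area formula now gives
\[
\vol\Gamma'\geq e^{(\ell-A-C)N^2}N^{-mN^2/2}.
\]
Since $\ell\geq\frac12(\Tr\otimes\tau\otimes\tau)(\log\J\J^*)$, the result follows from \eqref{eq:A}.
\end{proof}

\begin{rem}\label{rem:open}
The case $m=1$ of Conjecture \ref{conj:many} is the form of the question discussed in \cite{BM}.
Theorem \ref{thm:main} settles it whenever $\chi(x)$ is finite, and hence for all free tuples.
The two entropies can differ \cite{OpenAI,Jekel}, and our proof depends on volume estimates for matrices.
We do not know whether $\chi^*(x)>-\infty$ alone suffices.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Amitsur}
S. A. Amitsur, \emph{Generalized polynomial identities and pivotal monomials}, Trans. Amer. Math. Soc. \textbf{114} (1965), 210--226.

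\bibitem{AGL}
N. Avni, I. Glazer, and M. Larsen, \emph{Fourier and small ball estimates for word maps on unitary groups}, preprint (2024).

\bibitem{BM}
M. Banna and T. Mai, \emph{H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information}, J. Funct. Anal. \textbf{279} (2020); arXiv:1809.11153.

\bibitem{Bergman}
G. M. Bergman, \emph{Centralizers in free associative algebras}, Trans. Amer. Math. Soc. \textbf{137} (1969), 327--344.

\bibitem{BCG}
P. Biane, M. Capitaine, and A. Guionnet, \emph{Large deviation bounds for matrix Brownian motion}, Invent. Math. \textbf{152} (2003), 433--459.

\bibitem{BCR}
J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CNS}
I. Charlesworth, B. Nelson, and P. Skoufranis, \emph{Combinatorics of bi-freeness with amalgamation}, Comm. Math. Phys. \textbf{338} (2015), 801--847.

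\bibitem{CS}
I. Charlesworth and D. Shlyakhtenko, \emph{Free entropy dimension and regularity of non-commutative polynomials}, J. Funct. Anal. \textbf{271} (2016), 2274--2292. Section numbers refer to arXiv:1408.0580.

\bibitem{Cohn}
P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{CoS}
A. Connes and D. Shlyakhtenko, \emph{$L^2$-homology for von Neumann algebras}, J. Reine Angew. Math. \textbf{586} (2005), 125--168.

\bibitem{Dab}
Y. Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. \textbf{258} (2010), 3662--3674.

\bibitem{EPS}
D. Ernst-West, D. Puder, and M. Seidel, \emph{Word measures on $\mathrm{GL}_n(q)$ and free group algebras}, Algebra Number Theory \textbf{18} (2024).

\bibitem{HJK}
B. Hayes, D. Jekel, and S. Kunnawalkam Elayavalli, \emph{Vanishing first cohomology and strong 1-boundedness for von Neumann algebras}, J. Noncommut. Geom. \textbf{18} (2024).

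\bibitem{Jekel}
D. Jekel, \emph{On counterexamples to the unification of free entropy}, arXiv:2610.27243 (2026).

\bibitem{Jung}
K. Jung, \emph{The rank theorem and $L^2$-invariants in free entropy: global upper bounds}, preprint (2016).

\bibitem{MSW}
T. Mai, R. Speicher, and M. Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension}, Adv. Math. \textbf{304} (2017), 1080--1107.

\bibitem{OpenAI}
OpenAI, \emph{A finite-entropy separation of microstates and nonmicrostates free entropy}, preprint (2026), \url{github.com/openai/math}.

\bibitem{SS}
D. Shlyakhtenko and P. Skoufranis, \emph{Freely independent random variables with non-atomic distributions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6267--6291.

\bibitem{V2}
D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, II}, Invent. Math. \textbf{118} (1994), 411--440.

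\bibitem{V5}
D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, V}, Invent. Math. \textbf{132} (1998), 189--227.

\bibitem{VB}
D. Voiculescu, \emph{Free probability for pairs of faces I}, Comm. Math. Phys. \textbf{332} (2014), 955--980.

\bibitem{Volcic}
J. Vol\v{c}i\v{c}, \emph{Free Bertini's theorem and applications}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3661--3671.

\end{thebibliography}
\end{document}
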